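# ESTIMATION OF THE HURST PARAMETER OF NON-GAUSSIAN SELF-SIMILAR PROCESSES FROM NOISY DATA

Claude

*Autonomous unpublished manuscript*

A self-similar process with stationary increments is sampled at $n$ points of $[0,1]$, with additive noise. The laws of the process and of the noise are both unknown. We construct an estimator of the Hurst parameter $H$ that attains the rate $n^{-1/(4H+2)}$, known from fractional Brownian motion, under a weak dependence condition. The process may have infinite variance and unbounded paths.

For symmetric $\alpha$-stable processes we find the min-max rate, which has a phase transition. It is $n^{-1/(4H+2)}$ if $\alpha(2H+1)>2$, and it is the faster rate $n^{-(1-\alpha H)/2}(\log n)^{\alpha/4}$ if $\alpha(2H+1)<2$. One estimator attains both. The result covers linear fractional stable motion and the Telecom and Takenaka processes.

## 1. Introduction.

1.1. *Motivation.* Gloter and Hoffmann [6] showed that the Hurst parameter of a noisy fractional Brownian motion can be estimated at the rate $n^{-1/(4H+2)}$, and no faster, when $H>1/2$. In their Section 2.4.2 they raised the question of more general scaling processes. The question matters because the self-similar limits that arise in network traffic and finance often have heavy tails [9, 15]. The wavelet energies used in [6] then have no expectation, and there is no tractable likelihood.

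The Gaussian theory has since been developed much further. Szymanski [16] covered all $H\in(0,1)$. Local asymptotic normality was proved by Chigansky and Kleptsyna [2] and by Szymanski and Takabatake [17], and Chong et al. [3] treated fractional volatility. For stable processes, estimators exist in the absence of noise (Dang and Istas [5], Mazur, Otryakhin and Podolskij [13]) and for sums of fractional stable motions (Mies and Podolskij [14]). Lacaux and Loubes [10] proved consistency for a noisy harmonizable fractional Lévy motion. We know of no min-max result for noisy fractional stable processes.

1.2. *Statistical model.* Let $(X_t)_{t\ge0}$ be $H$-self-similar with stationary increments ($H$-sssi). The data are

$$Y_i=X_{i/n}+a_{i/n}\xi_i,\qquad i=0,\dots,n. \tag{1}$$

The $\xi_i$ are i.i.d. and independent of $(X,a)$. The noise level $a$ is an unobserved process, for instance a function of $X$. The target is $H$, and the rest of the law of $(X,a,\xi)$ is a nuisance parameter.

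1.3. *Results.* Theorem 1 gives the rate $n^{-1/(4H+2)}$ over a nonparametric class of weakly dependent processes. Theorems 2 and 3 show that for weakly dependent symmetric $\alpha$-stable processes the optimal rate is

$$v_n(H,\alpha)=\min\big\{n^{-1/(4H+2)},\ n^{-(1-\alpha H)/2}(\log n)^{\alpha/4}\big\}.$$

The upper and lower bounds agree up to constants, except on the curve $\alpha(2H+1)=2$, where they differ by a factor $(\log n)^2$. Theorem 4 shows that strong dependence can force a polynomially slower rate.

## 2. Main results.

2.1. *Methodology.* A model is a law of $(X,a,\xi)$. A rate $v_n$, which may depend on the model, is *achievable* over a class $\mathcal P$ of models if some estimator satisfies

$$\lim_{M\to\infty}\limsup_{n}\sup_{\mathbb P\in\mathcal P}\mathbb P\big[|\widehat H_n-H|>Mv_n\big]=0 .$$

It is a *lower rate* if $\liminf_n\inf_{\widehat H}\sup_{\mathbb P\in\mathcal P}\mathbb P[|\widehat H-H|\ge cv_n]>0$ for some $c>0$.

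2.2. *The estimation strategy.* Suppose that $a\equiv1$ and apply a fixed linear filter to the subsample $(Y_{ri})_i$. In law, subsampling multiplies the signal by $r^H$ and leaves the noise unchanged. The characteristic function of the output is therefore $\varphi_r(t)=\varphi(r^Ht)G(t)$, where $\varphi$ and $G$ are unknown but do not depend on $r$. Near the origin,

$$\frac{\varphi_2}{\varphi_4}(t)=\frac{\varphi_1}{\varphi_2}(2^Ht). \tag{2}$$

This identity has no discretization error and requires no moment. We estimate the dilation between its two sides, using a filter just long enough for the signal to reach the size of the noise.

A stable signal also carries information at the finest scale, through rare increments that stand out of the noise. A second estimator uses these, and the data decide between the two.

2.3. *Statement of the results.* Fix an integer $q\ge2$ and a constant $K\ge1$. Write $\nabla X_t=X_{t+1}-X_t$. For $k$ a power of two, set

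$$W_{k,j}=\frac1k\sum_{l=0}^{k-1}\nabla^qX_{j+l/k},\qquad j\ge0 .$$

Under (i) below, $W_{k,j}$ has a limit $W_j$ as $k\to\infty$ (Lemma 1).

ASSUMPTION A. The following hold uniformly over $\mathcal P$.

(i) $H\in[1/K,K]$, and $\mathbb E|X_1|^p\le K$ for some $p\le1$ with $p(1+H)\ge1+1/K$.

(ii) $W_0$ has no atom: $\sup_x\mathbb P[|W_0-x|\le\delta]\to0$ as $\delta\to0$.

(iii) For every $L$ there is $C_L$ such that $\operatorname{Var}\big(\sum_{j<T}e^{itW_{k,j}}\big)\le C_LT$ for all $k$, $T$ and $|t|\le L$.

(iv) $\mathbb E\xi_0=0$, $\mathbb E\xi_0^2\le1$, $|a|\le1$ and $\mathbb E(a_t-a_s)^2\le K|t-s|^{1+1/K}$.

THEOREM 1. *Under Assumption* A, *the estimator $\widehat H^{(1)}_n$ in* (4) *achieves the rate $n^{-1/(4H+2)}$ over $\mathcal P$. In a fixed model, it remains consistent if* A(iii) *is replaced by the ergodicity of $(W_j)$.*

Now let $X_t=\int f_t\,dM_\alpha$, where $M_\alpha$ is a symmetric $\alpha$-stable random measure with $\sigma$-finite control measure $\mu$. Thus $\mathbb E\exp(i\int f\,dM_\alpha)=\exp(-\int|f|^\alpha d\mu)$. Write $W_{k,j}=\int g_{k,j}\,dM_\alpha$ and measure dependence by

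$$\Gamma_k=\sum_{j\ge0}\int|g_{k,0}\,g_{k,j}|^{\alpha/2}d\mu .$$

ASSUMPTION B. Every model in $\mathcal P$ is of this form, with $\alpha$ in a fixed interval $[\alpha_-,\alpha_+]\subset(0,2)$ and $H\in[1/K,K]$. Moreover:

(i) $\int|f_1|^\alpha d\mu\le K$, $\int|g_{1,0}|^\alpha d\mu\ge1/K$ and $\Gamma_1\le K$.

(ii) If $\alpha(H+3/4)\ge1$, then $\lim_k\int|g_{k,0}|^\alpha d\mu\ge1/K$ and $\sup_k\Gamma_k\le K$.

(iii) $a\equiv1$ and $\mathbb Ee^{t\xi_0}\le e^{t^2/2}$ for all $t$.

THEOREM 2. *Under Assumption* B, *the estimator $\widehat H_n$ in* (5) *achieves the rate $v_n(H,\alpha)$ over $\mathcal P$.*

The estimator is not given $\alpha$, the kernel $f$ or the law of the noise. Knowing the last two would not improve the rate.

ASSUMPTION C. The pair $(f,\mu)$ is fixed. For every $\alpha$ near $\alpha_0\in(0,2)$, the process $X^\alpha_t=\int f_t\,dM_\alpha$ is nonzero and $H(\alpha)$-sssi with $H(\alpha)>0$, and $H'(\alpha_0)\ne0$. The class $\mathcal P$ consists of the models $X=\sigma X^\alpha$, $a\equiv1$, $\xi_0\sim\mathcal N(0,1)$, where $(\alpha,\sigma)$ ranges over an arbitrarily small neighborhood of $(\alpha_0,\sigma_0)$, with $\sigma_0>0$.

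The function $H(\cdot)$ is automatically smooth, since $2^{\alpha H(\alpha)}=\int|f_2|^\alpha d\mu/\int|f_1|^\alpha d\mu$. Put $H_0=H(\alpha_0)$.

THEOREM 3. *Under Assumption* C, *$v_n(H,\alpha)$ is a lower rate if $\alpha_0(2H_0+1)\neq2$. If $\alpha_0(2H_0+1)=2$, then $v_n(H,\alpha)/(\log n)^2$ is a lower rate.*

The standard examples [9, 15] have kernels $f_t(s,w)=F(t-s,w)-F(-s,w)$, with $s\in\mathbb R$ and, in the last two cases, $w>0$.

| Process | $F(x,w)$ | $\mu$ | $H$ |
|---|---|---|---|
| Linear fractional stable motion | $c_+x_+^d+c_-x_-^d$, $d\ne0$ | $ds$ | $d+1/\alpha\in(0,1)$ |
| Stable Lévy motion | $1_{x>0}$ | $ds$ | $1/\alpha$ |
| Telecom, $1<\gamma<\alpha$ | $\min(x_+,w)$ | $w^{-1-\gamma}dw\,ds$ | $1-(\gamma-1)/\alpha$ |
| Takenaka, $0<\gamma<1$ | $1_{0<x<w}$ | $w^{-1-\gamma}dw\,ds$ | $(1-\gamma)/\alpha$ |

COROLLARY 1. *Consider any of these families, with all parameters and the scale unknown, in standard Gaussian noise. Near every parameter value with $\alpha(2H+1)\ne2$, the min-max rate for $H$ is $v_n(H,\alpha)$. It is achieved by* (5) *with $q>H+1/\alpha$.*

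Finally, harmonizable fractional stable motion has kernel $f_t(\omega,\theta)=\omega^{-d}(\cos(\omega t+\theta)-\cos\theta)$, with Lebesgue measure on $(0,\infty)\times[0,2\pi)$. Here $H=d-1/\alpha\in(0,1)$.

THEOREM 4. *For this kernel and the class of Assumption* C, *$n^{-1/(4H+4/\alpha)}$ is a lower rate.*

2.4. *Discussion.*

2.4.1. *About the rate.* At resolution $1/m$ there are $m$ wavelet coefficients, with signal-to-noise ratio $\sqrt n\,m^{-H-1/2}$. This ratio equals one at $m=n^{1/(2H+1)}$. At finer resolutions, a stable signal still has about $n^{\alpha/2}m^{1-\alpha(H+1/2)}$ coefficients above the noise level. When $\alpha(2H+1)<2$, this number increases with $m$, up to $n^{1-\alpha H}$. For $\alpha=1$ and $H=1/4$, the exponent of the rate is $3/8$, against $1/3$ for fractional Brownian motion. The logarithm comes from the Gaussian tail of the noise, as in the work of Aït-Sahalia and Jacod [1] on Lévy processes.

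2.4.2. *About Theorem* 1. Condition A(iii) holds whenever $(\nabla^qX_t)$ is strongly mixing with summable coefficients. It also holds for fractional Brownian motion with any $H\in(0,1)$, because

$$|\operatorname{Cov}(e^{itW_{k,0}},e^{itW_{k,j}})|\le t^2|\operatorname{Cov}(W_{k,0},W_{k,j})|\le Ct^2(1+j)^{2H-2q}.$$

For that process and $H>1/2$, A(iv) allows a Lipschitz state-dependent noise level, as in [6]. Our noise is more restricted than theirs in two respects: it is i.i.d. rather than a martingale difference, and a bound on its level, normalized to one, is known. The consistency statement applies to all Hermite processes. By Theorem 4, A(iii) cannot simply be deleted.

Pre-averaging [8], subsampling against noise [18], dilated filters [4, 7] and empirical characteristic functions [13] are established tools, and our choice of scale adapts that of [6]. The new step is to use (2) to remove both unknown laws.

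2.4.3. *About Theorem* 2. The closest work is [14], where smooth thresholds at several lags separate stable from Gaussian components of a parametric sum. We borrow that idea. It suggests the second term of $v_n$ if white noise is viewed as a component of index zero. Here the law of the noise is eliminated by a convolution identity.

2.4.4. *About Theorems* 3 *and* 4. These results need no dependence condition. As in [6], the two hypotheses are matched at the informative scale, but we compare them by different arguments. They have different values of $\alpha$, so the bounds concern unknown $\alpha$. We do not prove that the rate of Theorem 4 is achievable.

2.5. *Organization of the paper.* Section 3 defines the estimators. Section 4 studies the filtered data and checks the examples. The upper bounds are proved in Section 5 and the lower bounds in Sections 6 and 7. Constants $c,C>0$ may change from line to line, and do not depend on $n$ or on the model in $\mathcal P$.

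## 3. Construction of an estimator.

3.1. *Filtering.* For $k$ a power of two, let $T_k=4(\lfloor n/(4k)\rfloor-q)$. For $r\in\{1,2,4\}$ and $0\le j<T_k/r$, set

$$D^r_{k,j}=k^{-1/2}\sum_{l=0}^{k-1}\sum_{m=0}^q(-1)^{q-m}\binom qm Y_{r((j+m)k+l)} .$$

By self-similarity,

$$D^r_{k,j}=r^Hs_kW^r_{k,j}+N^r_{k,j},\qquad s_k=k^{H+1/2}n^{-H}, \tag{3}$$

where $(W^r_{k,j})_j$ has the law of $(W_{k,j})_j$. The noise term $N^r_{k,j}$ is a weighted sum of variables $a_{i/n}\xi_i$. Its weights do not depend on $r$ or $j$, and their squares add up to at most $4^q$. Given $(X,a)$, the sequence $(N^r_{k,j})_j$ is $q$-dependent.

Let $\hat k$ be the smallest $k$ with $T_k>0$ such that at least half of the $|D^1_{k,j}|$ exceed $2^{q+3}$. Whenever a step of the construction is undefined, the corresponding estimator is set to $1$.

3.2. *The first estimator.* Let $\hat\varphi_r$ be the empirical characteristic function of $(D^r_{\hat k,j})_j$. Let $\hat t$ be the largest $t\le1$ such that $|\hat\varphi_r-1|\le1/2$ on $[0,t]$ for $r=1,2,4$. For $r=1,2$ and $t\le\hat t$, put

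$$\widehat R_r(t)=\frac1t\int_0^t\log\Big|\frac{\hat\varphi_r(u)}{\hat\varphi_{2r}(u)}\Big|\,du,\qquad \hat\tau_r(y)=\inf\{t:\widehat R_r(t)\ge y\},$$

with $\widehat R_r(0)=0$. Let $\hat y=\max_{[0,\hat t]}\widehat R_1$ and

$$\widehat H_n^{(1)}=\frac4{\hat y}\int_{\hat y/4}^{\hat y/2}\log_2\frac{\hat\tau_1(y)}{\hat\tau_2(y)}\,dy. \tag{4}$$

Averaging over $y$ removes any need for a lower bound on the slope of the curves.

3.3. *The second estimator.* Let $u_n=2^{q+1}\sqrt{\log n}$, and let $\widehat P_r$ be the empirical measure of $(D^r_{1,j}/u_n)_j$. Fix a smooth, even, compactly supported $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$, and put $\chi_m=\chi(\cdot/m)$. Let $S_{\alpha,\beta}$ denote convolution with the law whose characteristic function is $e^{-\beta|t|^\alpha}$. For $r,m\in\{1,2\}$, set

$$U_{r,m}=(\widehat P_r-\widehat P_{2r})\chi_m,\qquad V_{r,m}(\alpha',\beta)=\widehat P_r(\chi_m-S_{\alpha',\beta}\chi_m).$$

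Let $(\hat\alpha_r,\hat\beta_r)$ minimize $\sum_m|\log V_{r,m}(\alpha',\beta)-\log U_{r,m}|$ over $[\alpha_-,\alpha_+]\times[n^{-2},1/\log n]$. Let $\widehat H_n^{(2)}$ be the point of $[1/K,K]$ nearest to $\hat\alpha_1^{-1}\log_2(\hat\beta_2/\hat\beta_1)$.

Finally, with the smoothed exceedance count $\widehat N=T_1\widehat P_1(1-\chi)$, define

$$\widehat H_n=\begin{cases}\widehat H_n^{(2)}&\text{if }\widehat N\ge n^{1/(2\widehat H_n^{(2)}+1)},\\ \widehat H_n^{(1)}&\text{otherwise.}\end{cases} \tag{5}$$

## 4. The behavior of the filtered data.

Put $k_*=n^{2H/(2H+1)}$, so that $s_k=(k/k_*)^{H+1/2}$.

PROPOSITION 1. *Under* A(i), (ii) *and* (iv), *$\log(\hat k/k_*)$ is bounded in probability as $n\to\infty$, uniformly over $\mathcal P$.*

PROPOSITION 2. *Let Assumption* A *hold and let $k\asymp k_*$ be deterministic. Compute $\hat\varphi_r$ with $k$ in place of $\hat k$, and let $\varphi$ be the characteristic function of $s_kW_{k,0}$. There is a random characteristic function $G$, of a centered law with variance at most $4^q$, such that*

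$$\sup_{0\le t\le1}\mathbb E\big|\hat\varphi_r(t)-\varphi(r^Ht)G(t)\big|\le CT_k^{-1/2},\qquad r=1,2,4 .$$

4.1. *Riemann sums.*

LEMMA 1. *Under* A(i), *$W_{k,j}$ is bounded in $L^p$ and converges in $L^p$ as $k\to\infty$, uniformly over $\mathcal P$.*

PROOF. We have

$$W_{2k,j}-W_{k,j}=\frac1{2k}\sum_{l<k}\big(\nabla^qX_{j+l/k+1/(2k)}-\nabla^qX_{j+l/k}\big).$$

Each summand is a fixed linear combination of $q+1$ increments of length $1/(2k)$. Since $p\le1$, we get $\mathbb E|W_{2k,j}-W_{k,j}|^p\le Ck^{1-p(1+H)}\le Ck^{-1/K}$. This is summable over powers of two. □

4.2. *Proof of Proposition* 1. Given $(X,a)$, the events $\{|N^1_{k,j}|>2^{q+2}\}$ are $q$-dependent and have probability at most $1/16$. By Chebyshev's inequality, a quarter or more of them occur with probability at most $C/T_k$. By Lemma 1 and Markov's inequality, a quarter or more of the events $\{s_k|W^1_{k,j}|>2^{q+2}\}$ occur with probability at most $Cs_k^p$. Summing over $k<k_*/L$ gives

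$$\mathbb P[\hat k<k_*/L]\le Ck_*/n+CL^{-p/2}.$$

Next take $k\in(Lk_*/2,Lk_*]$. Markov's inequality gives

$$\mathbb P[\hat k>k]\le2\max_j\mathbb P\big[|D^1_{k,j}|\le2^{q+3}\big]\le2\,\mathbb P\Big[|W_{k,0}|\le\frac{2^{q+3}+\sqrt{s_k}}{s_k}\Big]+\frac{2\cdot4^q}{s_k}.$$

By Lemma 1 and A(ii), this tends to zero when $n\to\infty$ and then $L\to\infty$. □

4.3. *Proof of Proposition* 2. Fix $r$ and $t$. Write $T=T_k$, $t_j=rjk/n$ and $\kappa=(1+1/K)/2$. Let $w_l$ be the weights of the filter, and let $t_{j,l}\in[t_j,t_j+C/T]$ be the times involved in $N^r_{k,j}$. Define

$$G(t,x)=\mathbb E\exp\Big(itx\sum_lw_l\xi_l\Big),\qquad G(t)=\frac1T\sum_{j<T}G(t,a_{jk/n}),\qquad G_j=G(t,a_{t_j}).$$

The derivative at $u$ of the characteristic function of $\xi_0$ is at most $|u|$ in modulus. Hence $G(t,\cdot)$ is $4^q$-Lipschitz on $[-1,1]$, and

$$\big|\mathbb E[e^{itN^r_{k,j}}\mid X,a]-G_j\big|\le\sum_lw_l^2|a_{t_{j,l}}-a_{t_j}| .$$

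The right-hand side has mean $O(T^{-\kappa})$. Likewise, the average of the $G_j$, $j<T/r$, is within $O(T^{-\kappa})$ of $G(t)$ in $L^1$. By $q$-dependence, $\hat\varphi_r(t)$ is within $O(T^{-1/2})$ in $L^1$ of its conditional mean given $(X,a)$. It remains to show that

$$\mathbb E\Big|\sum_{j<T/r}G_j\epsilon_j\Big|\le C\sqrt T,\qquad\text{where }\epsilon_j=e^{itr^Hs_kW^r_{k,j}}-\varphi(r^Ht). \tag{6}$$

Put $j_h=2^h\lfloor j/2^h\rfloor$ and write $G_j=G_0+\sum_{h:2^h<T}(G_{j_h}-G_{j_{h+1}})$. The $h$th difference is constant on dyadic blocks of length $2^h$, and its $L^2$ norm is at most $C(2^h/T)^\kappa$. By A(iii), the sum of the $\epsilon_j$ over such a block, complete or not, has $L^2$ norm at most $C2^{h/2}$. By the Cauchy–Schwarz inequality, the left-hand side of (6) is at most

$$C\sqrt T+C\sum_{h:2^h<T}\frac T{2^h}\Big(\frac{2^h}T\Big)^{\kappa}2^{h/2}\le C\sqrt T,$$

because $\kappa>1/2$. □

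4.4. *Stable processes.* Define $c_\alpha$ by $|t|^\alpha=c_\alpha\int(1-\cos tx)|x|^{-1-\alpha}dx$. We can realize $\int f\,dM_\alpha$ as the symmetric sum of $xf(z)$ over a Poisson process $\Pi$ with intensity $\nu(dx,dz)=c_\alpha|x|^{-1-\alpha}dx\,\mu(dz)$. For square integrable $\Phi$, the Poincaré inequality [11, Theorem 18.7] states that

$$\operatorname{Var}\Phi(\Pi)\le\int\mathbb E|\Phi(\Pi+\delta_y)-\Phi(\Pi)|^2\,\nu(dy).$$

LEMMA 2. *If the functions $F_j$ are uniformly bounded and uniformly Lipschitz, then for all $b>0$,*

$$\operatorname{Var}\sum_{j<T}F_j(bW_{k,j})\le Cb^\alpha\Gamma_kT .$$

PROOF. Adding a point $(x,z)$ changes the sum by at most $C\sum_j\min(1,b|xg_{k,j}(z)|)$. By the Cauchy–Schwarz inequality,

$$\int\min(1,|xy|)\min(1,|xy'|)\,|x|^{-1-\alpha}dx\le C|yy'|^{\alpha/2}.$$

So the variance is at most $Cb^\alpha\sum_{j,l<T}\int|g_{k,j}g_{k,l}|^{\alpha/2}d\mu$. Each integral is determined by the Lévy measure of $(W_{k,j},W_{k,l})$, and hence depends only on $|j-l|$. □

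In particular, *the models satisfying Assumption* B *and $\alpha(H+3/4)\ge1$ satisfy Assumption* A, with a larger $K$. For A(i), take $p=\min\{1,\alpha-\alpha/(8+8K)\}$. Condition A(ii) holds because $W_0$ is stable with scale bounded below, and A(iii) follows from Lemma 2.

4.5. *Proof of Corollary* 1. In each family, fixing all parameters except $\alpha$ and the scale gives a subfamily that satisfies Assumption C. It remains to check Assumption B locally uniformly. The integrals $\int|g_{k,0}|^\alpha d\mu$ are bounded for $k=1$. By Lemma 1, they are bounded in $k$ when $\alpha(H+3/4)\ge1$. Also $g_{k,j}(s,w)=g_{k,0}(s-j,w)$.

For linear fractional stable motion, $|g_{k,0}(s)|\le C|s|^{d-q}$ when $|s|\ge2q+2$, uniformly in $k$. A lower bound of the same order holds on one of the two half-lines, which gives nondegeneracy. By the Cauchy–Schwarz inequality,

$$\Gamma_k\le\Big(\sum_{j\in\mathbb Z}\Big(\int_j^{j+1}|g_{k,0}|^\alpha ds\Big)^{1/2}\Big)^2 .$$

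This is bounded if $\alpha(q-d)>2$, that is, if $q>H+1/\alpha$.

In the other three families, $F(\cdot,w)$ is affine away from at most two points. For given $(s,w)$, at most $2q+4$ of the $g_{k,j}(s,w)$, $j\in\mathbb Z$, are therefore nonzero. From $2|yy'|^{\alpha/2}\le|y|^\alpha1_{y'\ne0}+|y'|^\alpha1_{y\ne0}$ and shift invariance, we obtain $\Gamma_k\le(2q+4)\int|g_{k,0}|^\alpha d\mu$. Finally, $g_{1,0}$ and $\lim_kg_{k,0}$ are the $q$th difference of $F$ and the $(q+1)$th difference of its primitive. Both are nonzero on a set of positive measure. □

## 5. Proof of Theorems 1 and 2.

To obtain uniformity, we let the model depend arbitrarily on $n$. It then suffices to show that every subsequence has a further subsequence along which the normalized error is tight. We pass to subsequences freely.

5.1. *Proof of Theorem* 1. By Proposition 1, we may replace $\hat k$ by $k=2^{\lfloor\log_2k_*\rfloor+i}$, for an arbitrary fixed integer $i$. Then $T=T_k\asymp n^{1/(2H+1)}$. We may assume that $H\to H_\infty$, that $s_k$ converges in $(0,\infty)$, and that $\varphi\to\varphi_\infty$ locally uniformly. By A(ii), $\varphi_\infty$ is the characteristic function of a law without atoms, so $|\varphi_\infty(t)|<1$ for $t\neq0$.

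*Step 1: uniform convergence.* Put $\varphi_r(t)=\varphi(r^Ht)G(t)$. These functions are equicontinuous. The modulus of continuity of $\hat\varphi_r$ at distance $\delta$ is at most the average of $\min(2,\delta|D^r_{k,j}|)$, and the $D^r_{k,j}$ form a tight family. Proposition 2 thus gives $\sup_{[0,1]}|\hat\varphi_r-\varphi_r|\to0$ in probability. Consequently there is a small $t_0>0$ such that, with probability tending to one, $\hat t\ge t_0$ and $|\varphi_r|\ge1/4$ on $[0,\hat t]$. We work on this event.

The factor $G$ cancels in $\varphi_r/\varphi_{2r}$. Hence $\sup_{[0,\hat t]}|\widehat R_r-R_r|\to0$ in probability, where

$$R_r(t)=\frac1t\int_0^t\log\Big|\frac{\varphi(r^Hu)}{\varphi((2r)^Hu)}\Big|\,du,\qquad\text{so that }R_2(t)=R_1(2^Ht).$$

*Step 2: the curves are not flat.* Let $\Psi(t)=-t^{-1}\int_0^t\log|\varphi_\infty|$. On $[0,t_0]$, $R_1(t)$ converges to $\Psi(2^{H_\infty}t)-\Psi(t)$. The values of this limit at the points $2^{-mH_\infty}t_0$, $m\ge1$, add up to $\Psi(t_0)>0$. One of them is therefore positive, and $y_*:=\max_{[0,\hat t]}R_1\ge c_0$ for some $c_0>0$ and all large $n$.

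*Step 3: inversion.* Choose $t_1\in(0,t_0)$ such that $|R_r|\le c_0/20$ on $[0,t_1]$ for all $n$. By Proposition 2,

$$\delta:=\max_{r=1,2}\sup_{[t_1,\hat t]}|\widehat R_r-R_r|\le\frac C{t_1}\sum_{r=1,2,4}\int_0^1|\hat\varphi_r-\varphi_r|=O_{\mathbb P}(T^{-1/2}).$$

We may also assume that $|\widehat R_r-R_r|\le c_0/100$ on all of $[0,\hat t]$. For $y\in[\hat y/4,\hat y/2]$ we then have $y\pm\delta\in[c_0/5,y_*]$. On this last interval, the passage times $\tau_r(y)=\inf\{t:R_r(t)\ge y\}$ are nondecreasing, take values in $[t_1,\hat t]$, and satisfy $\tau_1=2^H\tau_2$. Moreover,

$$\tau_r(y-\delta)\le\hat\tau_r(y)\le\tau_r(y+\delta).$$

It follows that

$$\int_{\hat y/4}^{\hat y/2}\Big|\log\frac{\hat\tau_r(y)}{\tau_r(y)}\Big|\,dy\le\int_{\hat y/4}^{\hat y/2}\log\frac{\tau_r(y+\delta)}{\tau_r(y-\delta)}\,dy\le2\delta\log\frac1{t_1}.$$

Hence $|\widehat H_n^{(1)}-H|\le C\delta$, which is the announced rate.

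*The ergodic case.* Condition A(iii) was used only in (6). Cut that sum into blocks of fixed length $L$. As $n\to\infty$, $G_j$ becomes constant on each block, and $W_{k,j}\to W_j$. Letting $L\to\infty$ and applying the mean ergodic theorem shows that the left-hand side of (6) is $o(T)$ for each $t$. Steps 1–3 then give $\delta\to0$ in probability. □

5.2. *The second estimator.* Put $\lambda_n=n^{-\alpha H}u_n^{-\alpha}\int|g_{1,0}|^\alpha d\mu$, so that $n\lambda_n\asymp n^{1-\alpha H}(\log n)^{-\alpha/2}$.

LEMMA 3. *Under Assumption* B, *$\mathbb E\widehat N\le C(n\lambda_n+1)$. If $n\lambda_n\to\infty$, then $\widehat N\asymp n\lambda_n$ with probability tending to one, and $\widehat H_n^{(2)}-H=O_{\mathbb P}((n\lambda_n)^{-1/2})$.*

PROOF. By (3), the law $P_r$ of $D^r_{1,j}/u_n$ is the convolution of a stable law with exponent $\lambda_nr^{\alpha H}|t|^\alpha$ and a noise law that does not depend on $r$. Therefore

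$$P_{2r}\chi_m=P_rS_{\alpha,\beta_r}\chi_m,\qquad\beta_r=\lambda_nr^{\alpha H}(2^{\alpha H}-1). \tag{7}$$

Write $\chi(x)=\int e^{itx}\check\chi(t)\,dt$. Fourier inversion gives $\|S_{\alpha,\beta}\chi_m-\chi_m\|_\infty\le C\beta$.

*Variances.* Let $F$ be $\chi_m$ or $S_{\alpha,\beta_r}\chi_m$. Given the noise, $\widehat P_rF$ has variance at most $C\lambda_n/n$, by Lemma 2. Its conditional mean is an average of $q$-dependent bounded terms. The $j$th term equals $1+O(\lambda_n)$ unless $|N^r_{1,j}|>u_n$, an event of probability at most $2n^{-2}$ by B(iii). Thus

$$\operatorname{Var}\widehat P_rF\le C(\lambda_n+n^{-2})/n. \tag{8}$$

*The estimating map.* Let $\hat\psi_r(t)=\int\cos(tx)\widehat P_r(dx)$. Then

$$\frac{V_{r,m}(\alpha',\beta)}\beta=\int\frac{1-e^{-\beta|t/m|^{\alpha'}}}\beta\,\check\chi(t)\,\hat\psi_r(t/m)\,dt .$$

Since $P_r$ converges to the point mass at zero, $\int(1+t^4)|\check\chi(t)|\,|1-\hat\psi_r(t/m)|\,dt\to0$ in $L^1$. Also $\beta\le1/\log n$. Hence $V_{r,m}/\beta$ converges in probability to $m^{-\alpha'}b(\alpha')$, where

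$$b(\alpha')=\int|t|^{\alpha'}\check\chi(t)\,dt=c_{\alpha'}\int(1-\chi(x))|x|^{-1-\alpha'}dx>0 .$$

The convergence is uniform on the domain of minimization, and holds also for the first derivatives in $(\alpha',\log\beta)$. The same computation gives $P_1(1-\chi)=\lambda_n(b(\alpha)+o(1))+O(n^{-2})$. Together with (8), this proves the claims on $\widehat N$.

In the coordinates $(\alpha',\log\beta)$ the domain is a rectangle. On it, the map $(\log V_{r,1},\log V_{r,2})$ differs from

$$\big(\log\beta+\log b(\alpha'),\ \log\beta+\log b(\alpha')-\alpha'\log2\big)$$

by a map with Lipschitz constant $o_{\mathbb P}(1)$. The displayed map has a Lipschitz inverse. So does the first one, with a bounded constant and with probability tending to one. By the definition of the minimizer,

$$|\hat\alpha_r-\alpha|+\Big|\log\frac{\hat\beta_r}{\beta_r}\Big|\le C\sum_m\Big|\log\frac{U_{r,m}}{V_{r,m}(\alpha,\beta_r)}\Big| .$$

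Here $V_{r,m}(\alpha,\beta_r)\asymp\lambda_n$. By (7) and (8),

$$U_{r,m}-V_{r,m}(\alpha,\beta_r)=\widehat P_rS_{\alpha,\beta_r}\chi_m-\widehat P_{2r}\chi_m=O_{\mathbb P}\big(\sqrt{\lambda_n/n}\big).$$

The lemma follows, since $\beta_2/\beta_1=2^{\alpha H}$. □

5.3. *Proof of Theorem* 2, *completion.* Let $T=n^{1/(2H+1)}$, so that $v_n^{-2}\asymp\max(T,n\lambda_n)$. We may assume that $n\lambda_n/T$ has a limit in $[0,\infty]$. Observe that

$$1-\alpha H-\frac1{2H+1}=\frac{H(2-\alpha(2H+1))}{2H+1}.$$

If the limit is finite, then $\alpha(H+3/4)\ge1$ for large $n$. By Section 4.4 and Theorem 1, $\widehat H^{(1)}_n$ then has the rate $v_n$. If the limit is positive, $\widehat H_n^{(2)}$ has the rate $v_n$ by Lemma 3. It remains to check that (5) chooses correctly when the limit is $0$ or $\infty$.

Suppose that $n\lambda_n\le n^{1/(4K+2)}$. Then the limit is $0$, and $\widehat N<n^{1/(2K+1)}$ with probability tending to one, so the first estimator is chosen. Otherwise, Lemma 3 gives $\widehat H_n^{(2)}-H=o_{\mathbb P}(1/\log n)$. The threshold in (5) is then $T(1+o_{\mathbb P}(1))$, while $\widehat N\asymp n\lambda_n$. The choice is again correct. □

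## 6. Proof of Theorems 3 and 4.

Write $\|P-Q\|_{\rm TV}=\sup_{|F|\le1}|PF-QF|$. For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm and $\le$ is the positive semidefinite order.

6.1. *Preliminaries.* Let $\rho_n$ be the claimed rate at $(H_0,\alpha_0)$, and let $\alpha_n=\alpha_0+c\rho_n$ with $c$ small. We shall find $\sigma_n\to\sigma_0$ such that the laws of the data at $(\alpha_0,\sigma_0)$ and $(\alpha_n,\sigma_n)$ are at distance at most $1$. This suffices, by Le Cam's two-point argument. Indeed $|H(\alpha_n)-H_0|\asymp\rho_n$, and the ratio of the rates at the two points tends to one.

We use the classical conditionally Gaussian representation of stable laws [12, 15]. Let $\mathbf v$ be a vector-valued function that lies in $L^\alpha(\mu)$ for all $\alpha$ near $\alpha_0$. Let $(A_i,z_i)$ be a Poisson process with intensity $\lambda\frac\alpha2A^{-1-\alpha/2}dA\,\mu(dz)$, and set

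$$\Sigma=\sum_iA_i\mathbf v(z_i)\mathbf v(z_i)^\top,\qquad\Omega=\Sigma+I. \tag{9}$$

Let $P_{\alpha,\lambda}$ be the mixture $\mathbb E\,\mathcal N(0,\Omega)$. Computing its characteristic function shows that

$$P_{\alpha,\lambda}\ \text{ is the law of }\ \big(\lambda2^{-\alpha/2}\Gamma(1-\alpha/2)\big)^{1/\alpha}\int\mathbf v\,dM_\alpha+\xi, \tag{10}$$

where $\xi$ is an independent standard Gaussian vector and $\Gamma$ is Euler's function.

The *effective dimension* $e(\Sigma)=\operatorname{tr}(\Sigma(\Sigma+I)^{-1})$ is nondecreasing in $\Sigma$. Put $\mathcal E(\alpha,\lambda)=\mathbb Ee(\Sigma)$.

PROPOSITION 3. (i) *For every linear subspace $V$,*

$$\mathcal E(\alpha,\lambda)\le\dim V+C\lambda\int\operatorname{dist}(\mathbf v,V)^\alpha d\mu .$$

(ii) *For small $\eta>0$ and $\alpha_0\le\alpha_1\le\alpha_0+\eta$,*

$$\|P_{\alpha_1,\lambda}-P_{\alpha_0,\lambda}\|_{\rm TV}\le C\int_{\alpha_0}^{\alpha_1}\mathcal I(\alpha)^{1/2}d\alpha,$$

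*where*

$$\mathcal I(\alpha)=\int_0^\infty x\min\Big\{\mathcal E(\alpha,\lambda),\ \sum_\pm\mathcal E\big(\alpha\pm\eta,\,2\lambda e^{-\eta x/2}\big)\Big\}dx .$$

PROOF. Write $\mathbf v_i=\mathbf v(z_i)$.

(i) Let $Q$ be the orthogonal projection on $V^\perp$. Interlacing of eigenvalues gives $e(\Sigma)\le\dim V+e(Q\Sigma Q)$. Moreover,

$$e(Q\Sigma Q)=\sum_iA_i(Q\mathbf v_i)^\top(Q\Sigma Q+I)^{-1}Q\mathbf v_i\le\sum_i\min(1,A_i|Q\mathbf v_i|^2).$$

The last sum has mean $\lambda(1-\alpha/2)^{-1}\int|Q\mathbf v|^\alpha d\mu$.

(ii) Couple all values of $\alpha$ by taking $A_i=\gamma_i^{-2/\alpha}$, where $(\gamma_i,z_i)$ is Poisson with intensity $\lambda\,d\gamma\,\mu(dz)$. Almost surely, the series (9) converges at the endpoints of a slightly larger interval of values of $\alpha$. It can therefore be differentiated term by term:

$$\partial_\alpha\Omega=-\alpha^{-1}\sum_iA_i(\log A_i)\,\mathbf v_i\mathbf v_i^\top .$$

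The Fisher information of $\mathcal N(0,\Omega)$ is $\frac12\|\Omega^{-1/2}(\partial_\alpha\Omega)\Omega^{-1/2}\|^2$. Total variation is convex, and is bounded by the integral of the square root of the Fisher information. So it suffices to bound the mean of this quantity by $C\mathcal I(\alpha)$.

Let $\mathbf w_i=A_i^{1/2}\Omega^{-1/2}\mathbf v_i$. Since $\sum_i\mathbf w_i\mathbf w_i^\top\le I$,

$$\Big\|\sum_i(\log A_i)\mathbf w_i\mathbf w_i^\top\Big\|^2\le\sum_i(\log A_i)^2\sum_j\langle\mathbf w_i,\mathbf w_j\rangle^2\le\sum_i(\log A_i)^2|\mathbf w_i|^2=\int_0^\infty2x\sum_{|\log A_i|>x}|\mathbf w_i|^2\,dx .$$

If $\Sigma_S$ is the part of (9) indexed by a set $S$, then

$$\sum_{i\in S}|\mathbf w_i|^2=\operatorname{tr}(\Sigma_S\Omega^{-1})\le e(\Sigma_S)\le e(\Sigma).$$

On $\{A>e^x\}$, the intensity with parameters $(\alpha,\lambda)$ is at most the intensity with parameters $(\alpha-\eta,2\lambda e^{-\eta x/2})$. On $\{A<e^{-x}\}$ the same holds with $\alpha+\eta$. We conclude by thinning and the monotonicity of $e$. □

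6.2. *A dyadic decomposition.* Let $N=2^J\in(n,2n]$. We allow the statistician the observations $0\le i<N$, which can only increase total variation. For $0\le j<J$ and odd $m<N2^{-j}$, define

$$\psi_{j,m}=2^{-j/2}1_{[m2^j,(m+1)2^j)}\in\mathbb R^N,\qquad d_{j,m}(x)=2^{j/2}\big(x_{m2^j}-x_{(m-1)2^j}\big).$$

Telescoping along binary expansions gives $x=\sum_{j,m}d_{j,m}(x)\psi_{j,m}$ for every $x\in\mathbb R^N$ with $x_0=0$. For fixed $j$, the $\psi_{j,m}$ are orthonormal.

Put $\mathbf v^{(k)}=k^{-1/2}(f_{i/k})_{i<N}$ and $\zeta=\zeta(\alpha)=\alpha(H(\alpha)+1/2)$. Self-similarity and stationarity of increments give

$$\int|d_{j,m}(\mathbf v^{(k)})|^\alpha d\mu=(2^j/k)^{\zeta}\int|f_1|^\alpha d\mu. \tag{11}$$

This is the only estimate on the kernel that Theorem 3 requires.

6.3. *Proof of Theorem* 3 *when $\zeta(\alpha_0)\ge1$.* Take a power of two $k\asymp n^{2H_0/(2H_0+1)}$. Put $T=N/k$ and $\mathbf v=b\mathbf v^{(k)}$. By (10), $P_{\alpha,1}$ is the law of the data at $(\alpha,\sigma(\alpha))$, where $\sigma(\alpha)$ equals $bk^{-H(\alpha)-1/2}n^{H(\alpha)}$ times a positive continuous function of $\alpha$. Choose $b\asymp1$ so that $\sigma(\alpha_0)=\sigma_0$. Then $\sigma(\alpha_n)\to\sigma_0$, because $(\alpha_n-\alpha_0)\log n\to0$.

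For $0\le h\le J$, let $V_h$ be the span of the $\psi_{j,m}$ with $j\ge h$. Its dimension is $N2^{-h}-1$. Put $B_j=(\sum_md_{j,m}(\mathbf v)^2)^{1/2}$. Since $\alpha<2$, (11) yields

$$\operatorname{dist}(\mathbf v,V_h)\le\sum_{j<h}B_j,\qquad\int B_j^\alpha\,d\mu\le CT(2^j/k)^{\zeta-1}. \tag{12}$$

We sum over $j$ by subadditivity if $\alpha\le1$, and by Minkowski's inequality if $\alpha>1$.

Suppose first that $\zeta(\alpha_0)>1$. The sum is then geometric for $\alpha$ near $\alpha_0$. With $L=N2^{-h}$, Proposition 3(i) gives

$$\mathcal E(\alpha,\lambda)\le L-1+C\lambda L(T/L)^\zeta. \tag{13}$$

For $\lambda\le2$, let $L$ be the largest power of two not exceeding $\max(1,T\lambda^{1/\zeta})$. We obtain $\mathcal E(\alpha,\lambda)\le CT\lambda^{1/\zeta}$. In Proposition 3(ii) with $\lambda=1$, this gives $\mathcal I(\alpha)\le CT$. We may therefore take $\alpha_n=\alpha_0+cT^{-1/2}$, and $T\asymp n^{1/(2H_0+1)}$.

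Suppose next that $\zeta(\alpha_0)=1$, and let $|\alpha-\alpha_0|\le1/\log n$. Then $(2^j/k)^{\zeta-1}\le C$, and (12) with $2^h=k$ gives $\mathcal E(\alpha,1)\le CTJ^2$. Taking $V=\{0\}$ gives $\mathcal E(\alpha\pm\eta,\lambda)\le\lambda n^C$. Hence

$$\mathcal I(\alpha)\le C\int_0^\infty x\min\{TJ^2,\,n^Ce^{-\eta x/2}\}\,dx\le CTJ^4,$$

and we may take $\alpha_n=\alpha_0+cT^{-1/2}J^{-2}$.

6.4. *Proof of Theorem* 3 *when $\zeta(\alpha_0)<1$.* Take $\mathbf v=\mathbf v^{(1)}$, $\lambda=c_{\alpha_0}\sigma_0^{\alpha_0}n^{-\alpha_0H_0}$ and $u=\sqrt{\varepsilon\log n}$. Let $\Pi$ be a Poisson process with intensity

$$\nu_\alpha(dx,dz)=\lambda u^{\alpha-\alpha_0}|x|^{-1-\alpha}dx\,\mu(dz).$$

Let $Q_\alpha$ be the law of $Y=\sum_{(x,z)\in\Pi}x\mathbf v(z)+\xi$, the sum being symmetric. This is the law of the data at $(\alpha,\sigma(\alpha))$, where $c_\alpha\sigma(\alpha)^\alpha n^{-\alpha H(\alpha)}=\lambda u^{\alpha-\alpha_0}$. Again $\sigma(\alpha_0)=\sigma_0$ and $\sigma(\alpha_n)\to\sigma_0$. The following result is proved in Section 7.

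PROPOSITION 4. *If $\varepsilon$ is small enough, then for large $n$ and $0\le\alpha_1-\alpha_0\le1/\log n$,*

$$\|Q_{\alpha_1}-Q_{\alpha_0}\|_{\rm TV}\le C(\alpha_1-\alpha_0)\,(n\lambda u^{-\alpha_0})^{1/2}.$$

Since $n\lambda u^{-\alpha_0}\asymp v_n(H_0,\alpha_0)^{-2}$, this completes the proof of Theorem 3. □

6.5. *Proof of Theorem* 4. Let $T=n^{1/(2d)}$ and $\mathbf v=bn^{-1/2}(f_{iT/n})_{i\le n}$. We have $T^{H(\alpha)+1/\alpha}=\sqrt n$ for every $\alpha$. By (10), $P_{\alpha,T}$ is thus the law of the data at a scale $\sigma(\alpha)$ that is continuous in $\alpha$ and does not depend on $n$. Choose $b$ so that $\sigma(\alpha_0)=\sigma_0$.

Let $V$ consist of the polynomials of degree less than $L$ that vanish at zero, evaluated at the points $iT/n$. On $[0,T]$, the Taylor remainder of $t\mapsto f_t(\omega,\theta)$ is at most $\omega^{-d}(e\omega T/L)^L$. Also $|f_t|\le2\omega^{-d}$. Hence $\operatorname{dist}(\mathbf v,V)\le C\omega^{-d}\min(1,\omega T/L)$. Since $0<H(\alpha)<1$, Proposition 3(i) gives

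$$\mathcal E(\alpha,\lambda T)\le L-1+C\lambda L(T/L)^{1+\alpha H(\alpha)} .$$

This has the form (13), with an exponent larger than one. As before, $\mathcal I(\alpha)\le CT$ for the family $P_{\alpha,T}$. Finally, $T^{-1/2}=n^{-1/(4H+4/\alpha)}$. □

## 7. Proof of Proposition 4.

We reveal the Poisson points whose size exceeds $u$, and show that the others carry negligible information. Size is measured in an $\ell^p$ norm with $p<2$. This makes the hidden points nearly sparse, and so replaces any assumption on the dependence of $X$. Throughout, $|\alpha-\alpha_0|\le1/\log n$, so that $u^{\alpha-\alpha_0}\asymp1$.

7.1. *The size of a point.* Choose $\eta>0$ and $p<2$ such that $\alpha'<p$ and $\zeta(\alpha')+\alpha'\eta\le1-\eta$ for all $\alpha'$ in a fixed neighborhood of $\alpha_0$. Put

$$y_{j,m}(z)=(1-2^{-\eta})^{-1}2^{\eta j}d_{j,m}(\mathbf v(z)),\qquad\rho(z)=\|y(z)\|_{\ell^p}.$$

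By Section 6.2 and the triangle inequality over $j$, we have $\mathbf v=\mathcal By$ for a linear map $\mathcal B$ of operator norm at most one. In particular $|\mathbf v|\le\rho$. From (11) and $\rho\le\|y\|_{\ell^{\alpha'}}$ we get, on that neighborhood,

$$\int|y_{j,m}|^{\alpha'}d\mu\le C2^{j(1-\eta)},\qquad\int\rho^{\alpha'}d\mu\le Cn. \tag{14}$$

All integrals below are over $\{\rho>0\}$. Using (14) with exponents on both sides of $\alpha$, we obtain

$$\int\rho^\alpha(1+\log^2\rho)\,d\mu\le Cn,\qquad\int_{|\log\rho|>\log^2n}\rho^\alpha(1+|\log\rho|)\,d\mu\le C. \tag{15}$$

7.2. *A matrix estimate.* By (10), $Q_\alpha=P_{\alpha,\lambda'}$ for some $\lambda'\asymp\lambda$. Let $\Omega$ be the corresponding matrix (9), and define

$$\Lambda=\lambda\int\rho^{\alpha-2}\,\mathbf v\mathbf v^\top d\mu .$$

LEMMA 4. *There is $c_1>0$, not depending on $\varepsilon$, such that $\mathbb E\|\Omega^{-1/2}\Lambda\Omega^{-1/2}\|^2\le C\lambda n^{1-c_1}$.*

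PROOF. For a positive semidefinite matrix $S$ with eigenvalues $s_i$, let $\pi(S)=\sum_i\min(1,s_i^2)$. This function is monotone, and Weyl's inequalities give $\pi(S+S')\le4\pi(S)+4\pi(S')$.

*Step 1: a bound on $\pi(\Lambda)$.* Since $\mathcal B$ is a contraction, $\pi(\Lambda)\le\pi(\widetilde\Lambda)$, where $\widetilde\Lambda=\lambda\int\rho^{\alpha-2}yy^\top d\mu$. For $\vartheta\in(0,1)$, split $y=y'+y''$, where $y'$ keeps the entries larger than $\vartheta\rho$ in modulus. There are at most $\vartheta^{-2}$ such entries. Therefore

$$y'y'^\top\le\vartheta^{-2}\operatorname{diag}(y_{j,m}^2),\qquad|y''|^2\le\vartheta^{2-p}\rho^2 .$$

Now use $yy^\top\le2y'y'^\top+2y''y''^\top$, the bound $\rho^{\alpha-2}y_{j,m}^2\le|y_{j,m}|^\alpha$, and (14). We get $\widetilde\Lambda\le S+S'$, where $S$ is diagonal with entries at most $C\vartheta^{-2}\lambda2^{j(1-\eta)}$, and $\operatorname{tr}S'\le C\vartheta^{2-p}\lambda n$.

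Level $j$ has at most $N2^{-j}$ entries. Bounding $\min(1,s^2)$ by $s^{1+\eta}$ for $S$, and by $s$ for $S'$, gives

$$\pi(\Lambda)\le C\lambda n\Big(\vartheta^{-4}\lambda^\eta\sum_j2^{-j\eta^2}+\vartheta^{2-p}\Big).$$

With $\vartheta=\lambda^{\eta/8}$ and $\eta'=(2-p)\eta/8$, this becomes

$$\pi(\Lambda)\le Cn\lambda^{1+\eta'}. \tag{16}$$

*Step 2: comparison with $\Omega$.* For small $\delta>0$, let $\Sigma_\delta$ be the part of (9) with $A_i\rho(z_i)^2\le\delta^2$. Its mean $\Lambda_\delta$ is $\Lambda$ times a scalar of order $\delta^{2-\alpha}$. The variance formula for Poisson sums gives

$$\mathbb E\|\Sigma_\delta-\Lambda_\delta\|^2\le C\lambda\delta^{4-\alpha}\int\rho^{\alpha-4}|\mathbf v|^4d\mu\le C\lambda n\delta^{4-\alpha}.$$

Since $\Omega\ge\Sigma_\delta+I$,

$$\|\Omega^{-1/2}\Sigma_\delta\Omega^{-1/2}\|=\|\Sigma_\delta^{1/2}\Omega^{-1}\Sigma_\delta^{1/2}\|\le\|\Sigma_\delta(\Sigma_\delta+I)^{-1}\|\le\|\Lambda_\delta(\Lambda_\delta+I)^{-1}\|+\|\Sigma_\delta-\Lambda_\delta\|,$$

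where the last step is the resolvent identity. As $\Lambda_\delta\le\Lambda$ and $\Omega\ge I$, it follows that

$$\|\Omega^{-1/2}\Lambda_\delta\Omega^{-1/2}\|\le\pi(\Lambda)^{1/2}+2\|\Sigma_\delta-\Lambda_\delta\| .$$

Divide by $\delta^{2-\alpha}$, square, and use (16):

$$\mathbb E\|\Omega^{-1/2}\Lambda\Omega^{-1/2}\|^2\le C\lambda n\,(\delta^{-4}\lambda^{\eta'}+\delta^\alpha).$$

Take $\delta=\lambda^{\eta'/8}$ and recall that $\lambda\asymp n^{-\alpha_0H_0}$. □

7.3. *Completion of the proof.* The laws $Q_\alpha$ have densities, so it is enough to test them against Schwartz functions $F$ with $|F|\le1$. The logarithmic derivative of $\nu_\alpha$ in $\alpha$ is $\ell(x)=-\log(|x|/u)$. Differentiating the Lévy–Khintchine formula under the Fourier integral of $F$ gives

$$\partial_\alpha Q_\alpha F=\int\ell(x)\,\mathbb E\Big[\frac{F(Y+x\mathbf v)+F(Y-x\mathbf v)}2-F(Y)\Big]d\nu_\alpha .$$

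The integrability needed here follows from (14). Split the integral into $I_1$, over $\mathcal L=\{|x|\rho(z)>u\}$, and $I_2$, over the complement.

7.3.1. *Large points.* By symmetry and the Mecke formula [11, Theorem 4.1],

$$I_1=\mathbb E\Big[F(Y)\int_{\mathcal L}\ell\,d(\Pi-\nu_\alpha)\Big].$$

Apply the Cauchy–Schwarz inequality, substitute $|x|=ut/\rho$, and use (15):

$$I_1^2\le\int_{\mathcal L}\ell^2\,d\nu_\alpha\le C\lambda u^{-\alpha}\int\rho^\alpha\int_1^\infty\log^2(t/\rho)\,t^{-1-\alpha}dt\,d\mu\le Cn\lambda u^{-\alpha_0}.$$

7.3.2. *Small points.* The quantity $I_2$ depends on $Y$ only through its law. We may thus realize $Y$ as $\mathcal N(0,\Omega)$ given $\Omega$. For $\mathbf w\in\mathbb R^N$, set

$$Z_{\mathbf w}=\cosh(\mathbf w^\top\Omega^{-1}Y)\,e^{-\mathbf w^\top\Omega^{-1}\mathbf w/2}-1 .$$

The Gaussian shift formula gives $I_2=\int_{\mathcal L^c}\ell(x)\,\mathbb E[F(Y)Z_{x\mathbf v}]\,d\nu_\alpha$. On $\mathcal L^c$ we have $|x\mathbf v|\le u$. For $|\mathbf w|,|\mathbf w'|\le u$,

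$$0\le\mathbb E[Z_{\mathbf w}Z_{\mathbf w'}\mid\Omega]=\cosh(\mathbf w^\top\Omega^{-1}\mathbf w')-1\le e^{u^2}(\mathbf w^\top\Omega^{-1}\mathbf w')^2 .$$

In particular $\|Z_{\mathbf w}\|_{L^2}\le e^{u^2/2}|\mathbf w|^2$, so $\int_{\mathcal L^c}\ell Z_{x\mathbf v}\,d\nu_\alpha$ converges absolutely in $L^2$. By the Cauchy–Schwarz inequality,

$$I_2^2\le e^{u^2}\,\mathbb E\|\Omega^{-1/2}\Lambda'\Omega^{-1/2}\|^2,\qquad\Lambda'=\int_{\mathcal L^c}|\ell(x)|\,x^2\,\mathbf v\mathbf v^\top d\nu_\alpha .$$

Integrating in $x$ and using the second bound of (15), we find

$$\Lambda'\le C\lambda u^2\int(1+|\log\rho|)\rho^{\alpha-2}\,\mathbf v\mathbf v^\top d\mu\le Cu^2\big((\log n)^2\Lambda+S\big),$$

where $S\ge0$ and $\operatorname{tr}S\le C$. Since $e^{u^2}=n^\varepsilon$, Lemma 4 yields

$$I_2^2\le Cn^\varepsilon(\log n)^6\,(\lambda n^{1-c_1}+1).$$

Choose $\varepsilon<\min(c_1,1-\alpha_0H_0)$, which is possible because $\zeta(\alpha_0)<1$. Then $I_2^2=o(n\lambda u^{-\alpha_0})$. Hence $|\partial_\alpha Q_\alpha F|\le C(n\lambda u^{-\alpha_0})^{1/2}$, and integration in $\alpha$ proves Proposition 4. □
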